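\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}\newcommand{\HH}{\mathbb H}\newcommand{\gr}{\mathsf S}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bn}{\mathbf n}
\newcommand{\bal}{\boldsymbol\alpha}\newcommand{\id}{\mathbf 1}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\so}{\mathfrak{so}}\newcommand{\p}{\mathfrak p}
\newcommand{\W}{\mathfrak W}\newcommand{\A}{\mathfrak A}\newcommand{\F}{\mathfrak F}
\newcommand{\T}{\mathcal T}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
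\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Foams with a mirror and type D web algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even $N$ we construct, by a closed formula, a singular TQFT for
$\gl_N$-foams in a half-space whose boundary acts as a mirror. For $N=2$ its web
algebra is Morita equivalent to the type D arc algebra. In general it describes
projective-injective modules in parabolic category $\cO$ for $\so_{2n}$. As an
application we obtain $\gl_N$ homologies for links in a $\Z/2$-orbifold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}
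The type D arc algebra $\A$ of Ehrig--Stroppel \cite{ES} governs the
projective-injective modules in parabolic category $\cO$ for $\so_{2n}$ with Levi
factor $\gl_n$. Its multiplication involves non-local signs.
Ehrig--Tubbenhauer--Wilbert \cite{ETWi} explained these signs topologically. They
gave a combinatorial model of an algebra of rank one foams, and identified $\A$
with an idempotent truncation of it.

In type A, Khovanov's arc algebra is the case $N=2$ of the $\gl_N$ web algebras
\cite{Ma}, and all of these come from the closed foam evaluation of
Robert--Wagner \cite{RW}. The construction of \cite{ETWi} has no such parameter.

\begin{question}
Is $\A$, up to Morita equivalence, the whole web algebra of a TQFT, and is that
TQFT the first of a family which covers Levi factors with any number of blocks?
\end{question}

The type A algebras also yield link homologies. The corresponding problem in
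type D is left open in the introductions of \cite{ETWi} and \cite{ETWe}.

\begin{question}
Which link invariants belong to $\A$ and to its higher rank relatives?
\end{question}

One construction answers both questions.

\subsubsection*{The main results in a few words}
We consider $\gl_N$-foams in a half-space. Facets of thickness one may touch the
boundary plane, the \emph{mirror}, along curves across which a dot changes sign.
There is one new singular point, which realizes the commutation of the two
reflections at the fork of the type D Dynkin diagram.

\begin{main}\label{A}
For every even $N$, the state sum \eqref{eval} is an integral polynomial and
defines a singular TQFT. The state space of a web is free, of rank the number of
its colorings. An explicit local rule embeds each web algebra into a sum of matrix
algebras indexed by colorings, and this embedding is generically an isomorphism.
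\end{main}

\begin{main}\label{B}
For $N=2$, the algebra $\A$ is isomorphic to the truncation of the web algebra by
a \emph{full} idempotent. This holds as graded algebras, over $\Z$, and
equivariantly.
\end{main}

\begin{main}\label{C}
Let $\p\subset\so_{2n}$ have Levi factor $\gl_{2m_1}\times\dots\times\gl_{2m_k}$.
If all $m_i$ are equal, then the non-equivariant complex $\gl_{2k}$ web algebra on
$n$ thin points is Morita equivalent to the endomorphism algebra of the
projective-injective modules in two copies of $\cO_0^\p$. For arbitrary $m_i$ the
same holds after fixing a boundary coloring. Thick boundary points give singular
blocks.
\end{main}

\begin{main}\label{D}
For every even $N$, the TQFT gives a bigraded equivariant homology of oriented
links in the orbifold $\R^3/(\Z/2)$ with one cone axis. It extends $\gl_N$
Khovanov--Rozansky homology and categorifies a specialization of the type B Markov
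trace of Geck--Lambropoulou.
\end{main}

\subsubsection*{Upshot}
The two models of \cite{ETWi}, topological and combinatorial, thus have
counterparts for every number $k$ of Levi blocks, with $\A$ the case $k=1$. For
$k=1$ our foams differ from theirs, and the arc algebra needs no phantom facets.
The evenness of $N$ is necessary for Theorem~\ref{A}, see Remark~\ref{odd}.

We do not prove functoriality under link cobordisms, we do not single out a basis
of the web algebra for $N>2$, and we do not treat Levi factors with blocks of odd
size.

Several ideas are borrowed. Away from the mirror our formula is that of \cite{RW},
and its polynomiality is proved by their method of Kempe moves. We use the universal
construction of \cite{BHMV}, as Blanchet \cite{Bl} does. Defect lines for the
involution of a rank two Frobenius algebra appear in \cite{KR}. Braid-like foams
are matched with type A Soergel bimodules in \cite{KRW}. Our treatment of repeated
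colors parallels the localization of the anti-spherical category \cite{LW}, and the
cell argument for Theorem~\ref{C} is in the spirit of \cite{MM}. The induction in
Section~\ref{pf:braid} categorifies the one defining the traces of \cite{GL,La}.
Triply graded theories for type D braids and for handlebodies are in \cite{Ro,RT}.
To our recollection, a link between $\A$ and orbifolds was proposed in talks by
Tubbenhauer on work with Stroppel and Wilbert; we know of no published account.

\subsubsection*{The content in a nutshell}
Section~\ref{s:foams} introduces the foams and their evaluation.
Sections~\ref{s:web} to~\ref{s:links} contain the precise forms of
Theorems~\ref{A} to~\ref{D}. The longer arguments are collected in
Section~\ref{s:proofs}.

\begin{convention}
Fix $k\geq1$ and $N=2k$. The \emph{colors} are the elements of
$I=\{\pm\alpha_1,\dots,\pm\alpha_k\}$, where the $\alpha_i$ are variables of degree
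$2$. The ground ring $\gr\subset\Z[\bal]$ consists of the symmetric polynomials in
the $\alpha_i^2$, and $\K=\C(\bal)$. \emph{Roots} are differences of distinct
colors. We order $I$ so that negation reverses the order, and call $\alpha-\beta$
positive if $\alpha<\beta$. Put
\[
\varepsilon_\alpha=-\textstyle\prod_{\beta\in I\setminus\{\alpha\}}(\alpha-\beta).
\]
Grading shifts are suppressed. We use coordinates $(x,y,z)$ on $\HH=\{x\geq0\}$.
The mirror $\{x=0\}$ is on the left, $y$ points up, and $z$ is time.
\end{convention}

\section{Singular TQFTs and foams with a mirror}\label{s:foams}

\subsection{Webs and prefoams}

\begin{definition}
A \emph{closed prefoam} is a compact set $F\subset\HH$ with a continuous unit normal
field $\bn$ and the following local structure. In suitable local coordinates
preserving the mirror, $F$ is a union of graphs $x=f_r(y,z)$ of smooth functions
$f_1\leq f_2\leq\cdots$, called \emph{sheets}, and $\bn$ points towards increasing
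$x$. Each sheet has a \emph{thickness} in $\Z_{>0}$, and thicknesses add where
sheets coincide. \emph{Thin} means thickness one. There are five models, of which
the first three avoid the mirror.
\begin{enumerate}[label=(\roman*)]
\item A single sheet.
\item \emph{Seam}: two sheets, which agree exactly on $\{y\geq0\}$.
\item \emph{Vertex}: three sheets, with $f_1=f_2$ exactly on $\{y\geq z^3\}$ and
$f_2=f_3$ exactly on $\{y\geq-z^3\}$.
\item \emph{Mark}: one thin sheet, with $f_1=y^2$.
\item \emph{Mirror vertex}: two thin sheets, with $f_1=0$ exactly on $\{y=\pm z\}$
and $f_1=f_2$ exactly on the two \emph{pinched strips} $\{|y|\leq z^2\}$ and
$\{|z|\leq y^2\}$.
\end{enumerate}
The \emph{facets} are the components of the complement of the seams and marks. They
are oriented by $\bn$. A facet of thickness $a$ may carry \emph{dots}, that is, a
symmetric polynomial in $a$ variables over $\gr$. At a seam we call $f_1$ the
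\emph{left} and $f_2$ the \emph{right} sheet.
\end{definition}

Models (i) to (iii) are smoothed versions of the usual ones for $\gl_N$-foams.
Around a mirror vertex, four marks alternate with four facets of thickness two.

A \emph{web} is a generic slice $z=\mathrm{const}$, oriented so that $\bn$ points to
the right of each edge. So it is a $\gl_N$-web in a half-plane whose thin edges may
touch the mirror, going upwards, in points that we again call marks.

\subsection{The evaluation}

A \emph{coloring} $c$ assigns an $a$-element subset of $I$ to each facet of
thickness $a$. At a seam, the set on the thick side must be the disjoint union of
the other two. Across a mark, $\alpha$ must change to $-\alpha$. Colorings of webs
are defined likewise. A coloring determines the following data.

Let $F_\alpha$ be the union of the facets containing $\alpha$. Gluing $F_\alpha$ to
$F_{-\alpha}$ along the marks gives a closed oriented surface $G_\alpha$. The
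boundary of $F_\alpha$ lies in the mirror, where $\bn=\partial_x$. Hence the Gauss
map $\bn\colon F_\alpha\to S^2$ has a degree, which we call $g_\alpha$.

For a positive root $\gamma$, take for each pair $\{\alpha,\beta\}$ with
$\alpha-\beta=\gamma$ the union of the facets containing both colors. Form the
disjoint union over these pairs, and join the two halves of each pinched strip in it
by a narrow band. The result is the \emph{contact surface} $C_\gamma$. Along its
boundary two colors separate, and the \emph{label} is the left color minus the right
color.

The label is constant along each boundary circle, and the bands are well defined.
Indeed, suppose the colors next to one half of a strip are $(\alpha,\beta)$. Walk
around the mirror vertex. After a mark they are $(-\alpha,\beta)$, and after the
other strip they are $(-\alpha,\beta)$ or $(\beta,-\alpha)$. After the next mark they
are $(\alpha,\beta)$ or $(-\beta,-\alpha)$, and both have label $\alpha-\beta$. This
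also shows that $\alpha\neq\pm\beta$ at a mirror vertex.

\begin{definition}
Let $Z_\gamma$ be the set of boundary circles of $C_\gamma$ labeled $-\gamma$, and
let $P(F,c)$ be the product of all dots evaluated at the colors. Define
\begin{equation}\label{eval}
\langle F,c\rangle=P(F,c)\prod_{\alpha\in I}\varepsilon_\alpha^{-g_\alpha}
\prod_{\gamma>0}(-1)^{\#Z_\gamma}\gamma^{\chi(C_\gamma)},
\qquad \langle F\rangle=\sum_c\langle F,c\rangle .
\end{equation}
\end{definition}

This is invariant under isotopies of $\HH$.

\begin{remark}\label{isRW}
If $F$ avoids the mirror, then $g_\alpha=\chi(F_\alpha)/2$, and the bichrome surface
of $\alpha,\beta$ has Euler characteristic
$\chi(F_\alpha)+\chi(F_\beta)-2\chi(F_\alpha\cap F_\beta)$. Substituting these into
the formula of \cite{RW} shows that \eqref{eval} is their evaluation, for one of the
two handedness conventions, with their $N$ variables specialized to $I$.
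\end{remark}

\subsubsection*{Local weights}
Fix a vector field on $S^2$ whose only zero is $-\partial_z$ and which, near
$\partial_x$, projects to $\partial_y$ in the $(y,z)$-plane. Its pullback along
$\bn$ is a vector field $v$ tangent to $F$. We always put webs and prefoams in
general position with respect to $v$. There are then finitely many \emph{special
points} $p$, each with a sign $\eta_p$ and a weight $\omega_p$.
\begin{enumerate}[label=(\alph*)]
\item $\bn(p)=-\partial_z$, inside a facet colored $A$. Here $\eta_p=1$ at an
extremum of $z$, $\eta_p=-1$ at a saddle, and
\[
\omega_p=\Big((-1)^{\binom{|A|+1}2}
\textstyle\prod_{\alpha\in A,\,\beta\notin A}(\alpha-\beta)\Big)^{-\eta_p}.
\]
\item $p$ lies on a seam, oriented as the boundary of its thick facet, and $v$ is a
positive multiple of the tangent. Here $\eta_p=1$ or $-1$ as the tangent turns
counterclockwise or clockwise past $v$. If the left and right sheets are colored $A$
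and $A'$, then
\[
\omega_p=\textstyle\prod_{\alpha\in A,\,\beta\in A'}(\alpha-\beta)^{\eta_p}.
\]
\end{enumerate}

\begin{lemma}\label{local}
We have $\langle F,c\rangle=P(F,c)\prod_p\omega_p$.
\end{lemma}

\begin{theorem}\label{poly}
We have $\langle F\rangle\in\gr$ for every closed prefoam $F$.
\end{theorem}

The proofs are in Sections~\ref{pf:local} and~\ref{pf:poly}.

\subsection{The foam 2-category}

Consider prefoams in a ball in $\HH$ or a half-ball resting on the mirror. A linear
combination of them with a common boundary is \emph{null} if it evaluates to zero
after every completion by a prefoam outside.

\begin{definition}
The objects of $\F$ are finite sequences of oriented points with thicknesses on a
ray. Its morphisms are direct sums of shifted webs in $[0,\infty)\times[0,1]$. Its
$2$-morphisms are matrices of $\gr$-linear combinations of prefoams with corners
between such webs, modulo null combinations.
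\end{definition}

To grade $\F$, put
$\delta(F)=2\sum_\gamma\chi(C_\gamma)-(N-1)\sum_{i}\chi(G_{\alpha_i})$. Counting
cells shows that this does not depend on the coloring. The degree of
$F\colon u\to u'$ is that of its dots plus
$\delta(F)-\frac12\delta(\mathrm{id}_u)-\frac12\delta(\mathrm{id}_{u'})$.

For a prefoam $F$ in a ball or half-ball and a coloring $c$ of its boundary, let
$\omega_F(c)\in\K$ be the sum of $P\prod_p\omega_p$ over all extensions of $c$ to
$F$. For $F\colon u\to u'$ we regard $\omega_F$ as a matrix indexed by the colorings
of $u'$ and $u$. Gluing corresponds to matrix multiplication, and identity prefoams
give identity matrices.

\begin{lemma}\label{null}
A combination $\sum a_sF_s$ is null if and only if $\sum a_s\omega_{F_s}=0$. Away
from the mirror, every local relation of \cite{RW} holds in $\F$.
\end{lemma}

\begin{proof}
Lemma~\ref{local} gives ``if''. Conversely, suppose $\sum a_s\omega_{F_s}(c)\neq0$.
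Then $c$ extends to some $F_s$. Reflect this $F_s$ in the boundary sphere to get a
completion. Dots with coefficients in $\K$ separate colorings, so we can dot the
completion to kill all of its colorings except one extending $c$. The evaluation is
then non-zero. By Remark~\ref{isRW}, the same test shows that each relation of
\cite{RW} has vanishing $\omega$, so it is null.
\end{proof}

\begin{example}\label{movies}
A web is \emph{braid-like} if all its edges point upwards. A \emph{movie} is a
composite of the following elementary prefoams between braid-like webs. After
compressing the $x$-direction, $\bn$ is close to $\partial_x$, and each coloring of
the prefoam contributes the stated weight.
\begin{center}
\begin{tabular}{l|l}
dots & their value\\
zip of edges colored $A$ (left), $A'$ (right) & $\prod_{\alpha\in A,\beta\in A'}(\alpha-\beta)$\\
removal of a digon colored $A$, $A'$ & $\prod_{\alpha\in A,\beta\in A'}(\alpha-\beta)^{-1}$\\
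unzip, digon creation, (co)associativity, isotopy & $1$\\
birth or death of two marks, mirror vertex & $1$
\end{tabular}
\end{center}
\end{example}

On thin upward strands, let $t$ be the web with a mark on the first strand. Let
$e_i$ be the \emph{dumbbell} which merges strands $i,i+1$ and splits them again, and
put $e_0=te_1t$. A mirror vertex is a movie $e_0e_1\to e_1e_0$. The two crossings are
the usual complexes
\[
T_i=[\,e_i\xrightarrow{\text{unzip}}\id\,],\qquad
T_i^{-1}=[\,\id\xrightarrow{\text{zip}}e_i\,].
\]

By Lemma~\ref{null} we may use two known facts away from the mirror. First, the
associativity, circle, digon and square decompositions of webs hold
\cite[Theorem 3.30]{RW}. Second, the complexes of oriented tangle diagrams are
invariant up to homotopy under Reidemeister moves, integrally \cite{QR,ETWe}. At the
mirror we have the following.

\begin{lemma}\label{mirror}
A web without colorings is zero in $\F$. Moreover, $tt\cong\id$ and
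$tT_1tT_1\cong T_1tT_1t$.
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{null} and Example~\ref{movies}. Let $s_1$
swap the first two colors, and let $s_0(\alpha,\beta)=(-\beta,-\alpha)$. For both
$e_0e_1$ and $e_1e_0$, a coloring is given by bottom colors $\alpha\neq\pm\beta$ and
an element $w\in\langle s_0,s_1\rangle$ taking them to the top colors. In these terms
the mirror vertex is the identity matrix, so it is invertible. On both webs,
unzipping $e_0$ keeps, with weight $1$, exactly the colorings with
$w\in\langle s_1\rangle$, and symmetrically for $e_1$. So the mirror vertex, taken
with the Koszul sign, extends to an isomorphism of the two square complexes.
\end{proof}

\section{The web algebra and its combinatorial model}\label{s:web}

\begin{definition}
For objects $\bb,\ba$ of $\F$, the \emph{web algebra} is
$\W(\bb,\ba)=\bigoplus_{u,u'}\Hom_\F(u,u')$, summed over all webs from $\bb$ to
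$\ba$. The \emph{state space} of a closed web $\Gamma$ is
$\T(\Gamma)=\Hom_\F(\varnothing,\Gamma)$.
\end{definition}

By an ambient isotopy (\emph{bending}), $\Hom_\F(u,u')$ is the state space of the
closed web obtained by gluing $u'$ to the reflection $u^*$ of $u$. We identify
compositions with objects all of whose points are oriented upwards.

\begin{proposition}\label{braid}
Every web between two compositions is, in $\F$, a direct summand of a finite sum of
braid-like webs.
\end{proposition}

This is proved in Section~\ref{pf:braid}. Together with Theorem~\ref{poly}, the next
result is Theorem~\ref{A}.

\begin{theorem}\label{tqft}
\begin{enumerate}[label=(\alph*)]
\item $\T(\Gamma)$ is a graded free $\gr$-module of rank the number of colorings of
$\Gamma$. Its pairing with $\Hom_\F(\Gamma,\varnothing)$ is perfect, and the functor
$\T$ is monoidal.
\item For a coloring $\lambda$ of $\bb\sqcup\ba$, let $\mathrm{Mat}_\lambda$ be the
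algebra of finitely supported matrices over $\K$ indexed by the colored webs with
boundary $\lambda$. Then $F\mapsto\omega_F$ is an embedding
$\W(\bb,\ba)\hookrightarrow\bigoplus_\lambda\mathrm{Mat}_\lambda$, which becomes an
isomorphism over $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{poly} gives $\End_\F(\varnothing)=\gr$. The only closed braid-like web
is empty, so $\Gamma$ is a summand of a finite sum of empty webs by
Proposition~\ref{braid}. Finitely generated graded projective $\gr$-modules are free,
so $\Gamma$ is itself such a sum. This gives freeness, perfectness and monoidality.
Applying $\omega$ to this isomorphism shows that the number of summands is the number
of colorings. Part (b) follows from Lemma~\ref{null}, bending and (a).
\end{proof}

By perfectness, $\T$ is the universal construction applied to \eqref{eval}. By (b),
every product in the web algebra is computed from the local weights, with no further
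signs.

\begin{remark}\label{odd}
For odd $N$, negation would fix a color. A circle with one mark would then have a
coloring. But it bounds no prefoam, since the marks of a prefoam form a graph whose
interior vertices have even valence. So Theorem~\ref{tqft}(a) fails for odd $N$,
whatever evaluation is used.
\end{remark}

\section{Foams and the type D arc algebra}\label{s:arc}

In this section $N=2$ and $\gr=\Z[\alpha_1^2]$.

\subsection{Recalling the type D arc algebra}
We rewrite the definition in \cite{ES} and \cite[Section 5]{ETWi} in polynomial form.
A \emph{cup diagram} is a crossingless matching of $1,\dots,2\ell$, in which cups not
nested in another cup may be marked. Let $D$ be a circle diagram $cd^*$, or a stacked
diagram occurring in a multiplication. If some circle of $D$ has an odd number of
marks, put $\A(D)=0$. Otherwise $\A(D)$ is generated over $\gr$ by variables $X_p$,
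one for each numbered point, subject to $X_p^2=\alpha_1^2$ and
\[
X_p=-X_q\ \text{ along unmarked cups and caps},\qquad
X_p=X_q\ \text{ along marked ones and vertical lines}.
\]
Put $\A_\ell=\bigoplus_{c,d}\A(cd^*)$. The unit of $\A(cd^*)$ has degree $\ell$ minus
the number of circles.

One multiplies by successive surgeries on the cup-cap pairs $i<j$ of the middle
section, always at a pair with no marked pair to its right. Each surgery is linear in
the $X_p$. A merge sends $1\mapsto1$. A split sends
\begin{equation}\label{split}
1\mapsto(-1)^i(X_j-X_i)\ \ \text{(unmarked pair)},\qquad
1\mapsto(-1)^i(X_j+X_i)\ \ \text{(marked pair)}.
\end{equation}
At $\alpha_1=0$ this is the sum of the two blocks of rank $\ell$ of the type D arc
algebra. An anticlockwise circle corresponds to $1$, and a clockwise circle to the
variable at its rightmost point.

\subsection{The isomorphism}
Let $\ba=(\uparrow\downarrow)^\ell$, with all points thin. Turn a cup diagram $c$ into
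a web $u_c\colon\varnothing\to\ba$ by pulling each marked cup to the left, below the
other cups, until it touches the mirror. The following is Theorem~\ref{B}; it is
proved in Section~\ref{pf:arc}.

\begin{theorem}\label{arc}
There is an isomorphism of graded $\gr$-algebras
$\A_\ell\cong\bigoplus_{c,d}\Hom_\F(u_c,u_d)$. Every web $\varnothing\to\ba$ is
isomorphic to a direct sum of shifts of the $u_c$. Hence $\A_\ell$ is graded Morita
equivalent to $\W(\varnothing,\ba)$.
\end{theorem}

\section{Foams and category $\cO$}\label{s:O}

Let $m_1\geq\dots\geq m_k\geq1$ be a partition with transpose $m'$, and put
$n=2\sum m_i$. Let $\mu=(2m'_1,2m'_2,\dots)$. Let $\nu$ be the coloring of $\mu$ whose
$r$th point has the colors $\pm\alpha_1,\dots,\pm\alpha_{m'_r}$.

For a composition $\ba$ of $n$, restrict the matrices $\omega_F$ of $\W(\mu,\ba)$ to
the colorings with bottom boundary $\nu$. Take the $\C[\bal]$-algebra that they span,
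and tensor it over $\C[\bal]$ with $\C=\C[\bal]/(\bal)$. Call the result
$\W^\nu_\ba$. If all $m_i$ are equal, then $\mu=(N,\dots,N)$ has only one coloring,
and $\W^\nu_\ba=\W(\mu,\ba)\otimes_\gr\C$ by Theorem~\ref{tqft}.

Let $W$ be the Weyl group of $\so_{2n}$, acting on $\C^n$. Write $t$ also for the sign
change of the first coordinate, so that the simple reflections are
$s_0=ts_1t,s_1,\dots,s_{n-1}$. Let $W_\ba$ be the Young subgroup of $\ba$. Let $\p$ be
a standard parabolic subalgebra with Levi factor $\prod_i\gl_{2m_i}$. For a standard
parabolic subgroup $J\subset W$, let $\cO^\p_J$ be the part of parabolic category
$\cO$ belonging to a dominant integral weight with dot-stabilizer $J$. The following
is Theorem~\ref{C}; it is proved in Section~\ref{pf:O}.

\begin{theorem}\label{catO}
The category of finitely generated projective $\W^\nu_\ba$-modules is equivalent to
the category of projective-injective modules in
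$\cO^\p_{W_\ba}\oplus\cO^\p_{tW_\ba t}$. The two summands correspond to the webs with
an even and an odd number of marks.
\end{theorem}

\section{Foams and orbifold links}\label{s:links}

The type B braid group is generated by $\sigma_1,\dots,\sigma_{n-1}$ and the loop
$\tau$ of the first strand around an axis. We use the Markov theorem for the solid
torus, as stated in \cite[Section 1]{La}. It says that oriented links in the complement
of the axis are closures of such braids, and that isotopy is generated by conjugation
and by $\beta\sim\beta\sigma_n^{\pm1}$.

Making the axis a cone axis of order two imposes $\tau^2=1$. The resulting orbifold
braid group contains the type D braid group with index two \cite{Al}. By an
\emph{orbifold link} we mean a link in the solid torus up to isotopy and the move
$\tau\leftrightarrow\tau^{-1}$.

For a braid word $\beta$, replace $\tau^{\pm1}$ by $t$ and $\sigma_i^{\pm1}$ by
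$T_i^{\pm1}$, with the usual shifts of $\gl_N$ homology. Close up on the right and
apply $\T$. This gives a complex $\mathcal C_N(\beta)$ of graded free $\gr$-modules.
The following is Theorem~\ref{D}.

\begin{theorem}
The homotopy type of $\mathcal C_N(\beta)$ is an invariant of the orbifold link
$\hat\beta$. For a link in a ball missing the axis, it is the equivariant $\gl_N$
complex with parameters $I$. Its graded Euler characteristic is the unique invariant
of orbifold links which
\begin{enumerate}[label=(\roman*)]
\item satisfies the $\gl_N$ skein relation and is $1$ on the empty link,
\item is multiplied by $[N]$ when a split unknot is added, and
\item vanishes on links with a split meridian of the axis.
\end{enumerate}
\end{theorem}

\begin{proof}
The braid relations and $\tau^2=1$ hold by Lemma~\ref{mirror} and Reidemeister
invariance. Stabilization is a first Reidemeister move, and conjugation by $\sigma_i$
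is a planar isotopy followed by a second one. For conjugation by $\tau$, bending
identifies the state space of the closure of a web $u$ with $\Hom_\F(\id,u)$. Since
$tt\cong\id$, we have $\Hom_\F(\id,tut)\cong\Hom_\F(\id,u)$, naturally in $u$. This
proves invariance.

A web without marks decomposes into empty webs as in \cite{RW}, by prefoams that avoid
the mirror. So the second claim follows from Remark~\ref{isRW}. Properties (i) and (ii)
come from the crossing complexes and the circle relation. Property (iii) holds because
a circle with one mark has no coloring. The induction in Step~3 of
Section~\ref{pf:braid} computes any invariant from (i) to (iii), which gives
uniqueness.
\end{proof}

In the notation of \cite[Section 1]{La}, this Euler characteristic is the $\gl_N$
specialization of the normalized type B Markov trace with $Q=1$ and $s=0$.

\begin{example}
Take $N=2$, $\alpha_1=0$ and $\beta=\tau\sigma_1\tau\sigma_1$, a Hopf link with both
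components encircling the axis. The web $e_0e_1$ has no coloring. So the complex is a
map $\Z^2\oplus\Z^2\to\Z[X_1,X_2]/(X_1^2,X_2^2)$, whose two components have as images
the ideals $(X_1+X_2)$ and $(X_1-X_2)$. The homology is $\Z^2\oplus\Z/2$, while that of
the ordinary Hopf link is $\Z^4$.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{local}}\label{pf:local}

The zeros of $v$ are the special points of type (a), and they have index $2\eta_p$. For
a closed curve on $G_\alpha$, let $\rot$ be the number of turns of its tangent relative
to $v$. For a compact subsurface $U$, the Poincar\'e--Hopf formula reads
\begin{equation}\label{PH}
\chi(U)=2\textstyle\sum_{p\in U\text{ of type (a)}}\eta_p+\rot(\partial U).
\end{equation}
For a boundary circle of $C_\gamma$, $\rot$ is the sum of the $\eta_p$ of type (b) on
it. Further, $g_\alpha$ is the sum of the $\eta_p$ of type (a) on $F_\alpha$. A weight
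of type (a) can be rewritten as
\[
\Big(\textstyle\prod_{\alpha\in A}\varepsilon_\alpha^{-1}
\prod_{\{\alpha,\beta\}\subset A}(\alpha-\beta)^2\Big)^{\eta_p}.
\]
Applying \eqref{PH} to $C_\gamma$ therefore gives
\[
\prod_p\omega_p=\prod_\alpha\varepsilon_\alpha^{-g_\alpha}
\prod_{\gamma>0}(-1)^{\rot(Z_\gamma)}\gamma^{\chi(C_\gamma)}.
\]
It remains to show that $\rot(Z_\gamma)\equiv\#Z_\gamma$ modulo $2$. Since
$\chi(U)\equiv\#\partial U$ for orientable $U$, \eqref{PH} gives
\begin{equation}\label{parity}
\rot(\partial U)\equiv\#\partial U\pmod 2 .
\end{equation}

For a color $\beta$ and a point of $\HH\setminus F$, let $h_\beta\in\Z/2$ count the
intersections with $F_\beta$ of a generic path to infinity in the interior of $\HH$.
This is well defined because $\partial F_\beta$ lies in the mirror. On regions adjacent
to the mirror we have $h_\beta=h_{-\beta}$. Indeed, a path running just beside the
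mirror crosses $F$ only next to marks, and there it crosses two facets of opposite
colors.

Write $\gamma=\alpha-\beta$. On $F_\alpha$, let $h$ be the value of $h_\beta$
immediately to the left of the facet. This function jumps exactly where $\beta$
branches off to the left of $\alpha$, that is, along $Z_\gamma$.

Suppose first that $\beta\neq-\alpha$. On $F_{-\alpha}$, let $h$ be the value of
$h_{-\beta}$ immediately to the right of the facet. It jumps exactly where $-\beta$
branches off to the right of $-\alpha$, which is again along $Z_\gamma$. The two
definitions agree along the marks. So, after opening the pinched strips, $Z_\gamma$ is
the boundary of the subsurface $\{h=1\}$ of $G_\alpha$, and \eqref{parity} finishes the
proof.

If $\beta=-\alpha$, then $Z_\gamma$ lies in $F_\alpha$ and meets no mirror vertex. Take
$U=\{h=1\}\subset F_\alpha$ and round its corners. Its boundary consists of $Z_\gamma$
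and of curves which project to simple closed curves in the mirror. Along these, $v$
projects to $\partial_y$, so each has $\rot=\pm1$. Now \eqref{parity} finishes the proof
again.\qed

\subsection{Proof of Theorem~\ref{poly}}\label{pf:poly}

By Lemma~\ref{local}, signed permutations of the $\alpha_i$ permute the summands of
$\langle F\rangle$. All denominators are products of roots. So it suffices to show
$\langle F\rangle\in\Z[\bal]_{\mathfrak q}$ for each height one prime $\mathfrak q$
containing a root. These primes are $(2)$, $(\alpha_i)$ and $(\alpha_i\pm\alpha_j)$. In
each case a congruence class of colors modulo $\mathfrak q$ has at most two elements.
Call the classes with two elements \emph{pairs}.

Call two colorings congruent if, on each facet, their multisets of residues agree. We
show that the sum over one congruence class lies in $\Z[\bal]_{\mathfrak q}$.

For a facet $f$ and a pair $J$, call $(f,J)$ \emph{free} if $f$ contains exactly one
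color of $J$. This depends only on the congruence class. For given $J$, none or two of
the three facets at a seam are free. Take one copy of $f$ for each free $(f,J)$. Glue
these along seams, matching $J$ with $J$, and along marks, matching $J$ with $-J$. Fill
each puncture at a vertex or mirror vertex with its own point. The result is a closed
surface. We call a seam of it along which the two colors of a pair separate a
\emph{fold}.

A coloring in our class is a choice of an element of $J$ for each free $(f,J)$, subject
to one condition for each gluing. That condition lets the choice on one side determine
the choice on the other. As one solution exists, the class is parametrized by
independent binary choices, one for each component $\Sigma$ of the surface. Fix a base
facet $(f,J_\Sigma)$ on $\Sigma$. Let $Y_\Sigma\in J_\Sigma$ be its color and
$Y'_\Sigma$ the other element of $J_\Sigma$. Every free color on $\Sigma$ is
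$\pm Y_\Sigma$ or $\pm Y'_\Sigma$, by a rule independent of the choices.

Consequently the dots, and all factors $\alpha-\beta$ in the local weights, are given by
fixed elements of the local ring
\[
Q=\Z[\bal]_{\mathfrak q}[Y_\Sigma]_\Sigma\Big/
\Big(\textstyle\prod_{\alpha\in J_\Sigma}(Y_\Sigma-\alpha)\Big)_\Sigma .
\]
Such a factor is a unit unless $\{\alpha,\beta\}$ is a pair. In that case it is
$\pm(Y_\Sigma-Y'_\Sigma)$, and it comes from a point of type (a) on $\Sigma$ or a point
of type (b) on a fold of $\Sigma$. The total exponent of $Y_\Sigma-Y'_\Sigma$ is
therefore
\[
-\textstyle\sum_{p\in\Sigma\text{ of type (a)}}\eta_p+\rot(\text{folds of }\Sigma)
=-\chi(\Sigma)/2 .
\]
The equality is \eqref{PH} for $\Sigma$ cut along its folds. Each fold appears twice in
the boundary, oriented oppositely to the boundary of the contact surface.

The sum over our class thus has the form
\[
\sum_{(Y_\Sigma)}H(Y)\prod_\Sigma(Y_\Sigma-Y'_\Sigma)^{-\chi(\Sigma)/2},\qquad H\in Q .
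\]
Each exponent is an integer which is at least $-1$, because $\Sigma$ is closed and
connected. Summing over one $Y_\Sigma$ is therefore a divided difference of a
polynomial, and creates no denominator.\qed

\subsection{Proof of Proposition~\ref{braid}}\label{pf:braid}

By the digon relation, an edge of thickness $a$ is a summand of the web which splits it
into $a$ thin strands and merges them again. So we may assume that the boundary consists
of $n$ thin points at each end.

Let $\mathcal A$ be the class of bounded complexes which are homotopy retracts of
bounded complexes of sums of braid-like webs. It is closed under cones and retracts. If
a web lies in $\mathcal A$, then it is a summand of the degree zero term of such a
complex, since a complex concentrated in one degree has no non-zero homotopies. So we
must show that each web $u$ lies in $\mathcal A$.

\emph{Step 1: reduction to tangle diagrams.}
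Split and merge every thick edge as above. By associativity, $u$ is a summand of a web
built from thin strands and pieces $E_a$ which merge $a$ strands and split them again. By
the square and digon relations, $E_a$ is a summand of $E_{a-1}e_{a-1}E_{a-1}$. So we may
assume that all pieces are dumbbells. A dumbbell is, up to shift, a cone of a map between
a crossing and its oriented smoothing. Hence it suffices to treat oriented tangle
diagrams with marks.

\emph{Step 2: reduction to braids.}
Close the diagram by $n$ arcs around its right side, outside the strip. Pick a point $o$
in the strip to the right of the diagram. The closing arcs, and the strands near the
marks, run clockwise around $o$. By Alexander's trick, throw each counterclockwise segment
over or under $o$. This uses Reidemeister moves inside the strip and away from the mirror.
Our diagram becomes a word in $t$ and the $T_i^{\pm1}$ on $n+r$ strands, with the
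rightmost $r$ strands closed up.

\emph{Step 3: induction on $r$ plus the number of crossings.}
If $r=0$, the complex is braid-like. Let $r>0$ and $m=n+r$. Smoothing any crossing gives a
complex in $\mathcal A$, by induction. So a crossing may be replaced by the dumbbell, and
hence by the opposite crossing, without affecting membership in $\mathcal A$. Only the
underlying word in the generators $t,s_1,\dots,s_{m-1}$ of the type $\mathrm B_m$ Coxeter
group matters.

By Tits' solution of the word problem, this word can be turned into any reduced word for
the same element by braid moves and deletions of squares. Braid moves and deletions of
$tt$ preserve membership and the number of crossings, by Lemma~\ref{mirror} and the third
Reidemeister move. If a square $s_is_i$ occurs, we choose opposite crossings, cancel them,
and conclude by induction. So we may assume that the word is $w'w''$, where $w'$ involves
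only the first $m-1$ strands and $w''$ is an initial segment of
\[
s_{m-1}\cdots s_1\,t\,s_1\cdots s_{m-1}.
\]

If $w''$ is empty, the last strand closes to an unmarked circle, which we remove. If $w''$
is a non-empty proper segment, then $s_{m-1}$ occurs exactly once, and a first Reidemeister
move applies. In both cases induction finishes the proof. Otherwise the last strand closes
to a component with one mark and no self-crossing. Choose its crossings so that it passes
over all other strands, and contract it to a small circle at its mark. Every web in the
resulting complex has no coloring, so the complex is zero.\qed

\subsection{Proof of Theorem~\ref{arc}}\label{pf:arc}

By bending, $\Hom_\F(u_c,u_d)$ is the state space of the circle diagram, viewed as a web.
Composition is given by saddles. For a marked pair, the saddle is followed by the death of
the two marks. The rightmost marked pair has the innermost marks on the mirror, so the
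order of surgeries in Section~\ref{s:arc} is realized by prefoams.

Let $D$ be one of the diagrams that occur. Shade the regions into which $\bn$ points, so
that the regions along the mirror are unshaded. Call a circle \emph{odd} if the region just
inside it is unshaded, and \emph{even} otherwise. Odd circles have no marks. Let $Y_p$ be
the color at the point $p$, regarded as a function on colorings, and put $X_p=(-1)^pY_p$.
These functions satisfy the defining relations of $\A(D)$.

There are no seams, and $\varepsilon_\alpha=-2\alpha$. So the births of circles and the
saddles have the following weights, where $Y$ is the local color. The birth of an odd circle
has weight $(-2Y)^{-1}$, and that of an even circle has weight $1$. A saddle attaching an
unshaded band has weight $-2Y$, and one attaching a shaded band has weight $1$.

If a circle has an odd number of marks, then $\T(D)=0$. Otherwise we can reduce $D$ to the
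empty web by removing innermost unmarked circles and cancelling neighboring marks. Hence
$\omega$ identifies $\T(D)$ with $\A(D)\cdot1_D$, where
\[
1_D=\textstyle\prod_{C\text{ odd}}(-2Y_C)^{-1}
\]
is the vector of a union of discs. For $D=cd^*$ its degree in $\Hom_\F(u_c,u_d)$ is $\ell$
minus the number of circles, as required.

Consider a surgery $D\to D'$ at $i<j$. Put $\epsilon=1$ if its band is unshaded and
$\epsilon=0$ otherwise. The Euler characteristic of the shaded region is the number of even
circles minus the number of odd circles, and it changes by $2\epsilon-1$. So the number of
odd circles changes by $-\epsilon$ in a merge, and by $1-\epsilon$ in a split. The saddle has
weight $(-2Y)^\epsilon$.

For an unmarked pair, all circles involved have the color $Y_i=Y_j$ at the saddle. For a
marked pair, $i$ is odd and $\epsilon=0$. The circles involved before the surgery touch the
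mirror, so they are even. Afterwards the line through $i$ borders a region along the mirror,
so a new odd circle must contain $j$.

It follows that a merge sends $1_D$ to $1_{D'}$. A split sends $1_D$ to the function which is
$-2Y_j1_{D'}$ on the colorings with $Y_i=\pm Y_j$ and zero elsewhere. Here the sign is $+$ for
an unmarked pair and $-$ for a marked one. This function equals $-(Y_j\pm Y_i)1_{D'}$. As $i$
and $j$ have opposite parity, that is \eqref{split}. Saddles commute with dots, so the first
claim is proved.

Now let $u\colon\varnothing\to\ba$ be any web. Cutting off its marks leaves a $\gl_2$-web in a
disc, with thin boundary points of alternating orientation. Such a web is isomorphic to the flat
tangle obtained by erasing its edges of thickness two, oriented to match the boundary
\cite{BHPW}. So we may assume that $u$ is thin. Working from the inside out, remove unmarked
circles and cancel pairs of marks on a common component. Either we meet a circle with one mark,
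and $u=0$, or we are left with arcs carrying at most one mark each. A marked arc reaches the
mirror, so it is not nested in another arc. What remains is therefore some $u_c$.\qed

\subsection{Proof of Theorem~\ref{catO}}\label{pf:O}

Let $R=\C[X_1,\dots,X_n]$ and $R^\ba=R^{W_\ba}$. For a braid-like web $u$ from $\bb$ to $\ba$,
let $B(u)$ be the algebra generated by the symmetric polynomials in an alphabet for each edge.
The relations say that alphabets unite at vertices and change sign at marks. If $u$ has an even
number of marks, then $B(u)$ is a singular Bott--Samelson $(R^\ba,R^\bb)$-bimodule for $W$. If
the number is odd, this holds after twisting the left action by $t$.

A movie $F$ gives a bimodule map $B(F)$. Dots act by multiplication. Digon creation, unzip,
digon removal and zip are the inclusion, product, Demazure trace and coproduct of the relevant
Frobenius extension. The remaining moves are the canonical ring isomorphisms. For the mirror
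vertex this is
$B(e_0e_1)\cong R\otimes_{R^{\langle s_0,s_1\rangle}}R\cong B(e_1e_0)$.

We first compare foams with bimodules, and then bimodules with category $\cO$.

\begin{lemma}\label{full}
If $u,u'$ are braid-like and their numbers of marks have the same parity, then every bimodule map
$B(u)\to B(u')$ is a linear combination of maps $B(F)$.
\end{lemma}

\begin{proof}
In type A this is the main theorem of \cite{KRW}. The splittings used in Section~\ref{pf:braid}
before and in Step~1 are given by movies. They reduce us to words in $t$ and the $e_i$.
Multiplying by $t$ if necessary, we may take these to be words in $e_0,\dots,e_{n-1}$. Maps
between Bott--Samelson bimodules are generated by polynomials, the maps attached to one simple
reflection, and the braid maps attached to two \cite{Li,EW}. A generator which does not involve
both $s_0$ and $s_1$ is of type A, possibly conjugated by $t$. The remaining generator is the
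mirror vertex.
\end{proof}

View $\nu$ as a homomorphism $R^\mu\to\C[\bal]$.

\begin{lemma}\label{star}
For a movie $F\colon\id_\mu\to\id_\mu$ we have $\omega_F(\nu)=\nu(B(F)(1))$.
\end{lemma}

\begin{proof}
For $u\colon\mu\to\ba$, put $M(u)=B(u)\otimes_{R^\mu}\K$, using $\nu$. This finite-dimensional
algebra is a product of local algebras $M(u)_c$. Here $c$ runs over the \emph{weak colorings} with
bottom $\nu$, in which edges carry multisets of colors. If no edge has a repeated color, then all
extensions involved are unramified at $c$, and $M(u)_c=\K$. Between such factors, the formulas for
the Demazure trace and the coproduct give exactly the weights of Example~\ref{movies}.

Expand $B(F)$ as a sum over sequences of weak colorings of the webs in the movie. We must show that a
sequence contributes zero if one of its members has a repeated color. Its contribution is an
$R^\mu$-linear composite $\K\to M(\Gamma)_c\to\K$, where $c$ is that member. This vanishes if the
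top of $c$ is not $\nu$. Otherwise it vanishes by the following claim.

\emph{Claim.} If $c$ has a repeated color on some edge, but not at the top, then $M(u)_c$ has no
simple direct summand as an $R^\ba\otimes\K$-module.

Write $u=u_1u_0$, where $u_1\colon\bb\to\ba$ is a single mark, merge or split. If the top of $u_0$
has no repeated color, then $u_1$ is unramified at $c$ and does not change the local module. The
claim then follows by induction. Otherwise $u_1$ is a split which separates two equal colors, and
$M(u)_c$ is a local factor of $R^\ba\otimes_{R^\bb}M(u_0)_c$. By adjunction, every map from it to
the simple module factors through the corresponding local factor of $R^\ba\otimes_{R^\bb}\K$. That
factor is a local algebra of dimension greater than one, so its map to the residue field does not
split. Hence no map from $M(u)_c$ to the simple module splits.
\end{proof}

We use the following standard facts. By \cite{So}, tensoring with a singular Soergel bimodule $B$
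defines a projective functor $\theta_B$ between integral blocks. This is natural in $B$ and
compatible with tensor products, and induction and restriction become translation out of and onto
walls. Projective functors preserve $\cO^\p$ and its projective-injective modules. We write
$\theta_u=\theta_{B(u)}$.

Regard $\nu$ also as a point with $n$ coordinates. After applying the diagram automorphism if
necessary, the Weyl group of $\p$ is conjugate to the stabilizer of $\nu$. The parabolic Verma
modules in $\cO^\p_J$ are then indexed by the free $J$-orbits in $W\nu$. In the Grothendieck group,
translation out of a wall sends an orbit to the sum of its suborbits. Translation onto a wall sends
it to the orbit containing it if that is free, and to zero otherwise. So $\theta_u$ acts by counting
colorings. The Grothendieck group of the regular block is the $W$-module
$V=\mathrm{Fun}(W\nu)\otimes\sgn$.

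There is exactly one free $W_\mu$-orbit among the signed permutations of $\nu$. Indeed, in a free
orbit the $r$th block of $\mu$ contains at most $2\min(j,m'_r)$ of the colors
$\pm\alpha_1,\dots,\pm\alpha_j$. These bounds add up to the total number $2(m_1+\dots+m_j)$, so all
of them are attained, and the orbit is that of $\nu$. Hence $\cO^\p_{W_\mu}$ is semisimple with one
simple object $L$, and $\dim V^{W_\mu}=1$. Since $t\nu\notin W\nu$, we also get $V^{tW_\mu t}=0$.

\begin{lemma}\label{cell}
If $B$ is an indecomposable singular Soergel $(R^\mu,R^\mu)$-bimodule other than $R^\mu$, then
$\theta_BL=0$.
\end{lemma}

\begin{proof}
Let $w_\mu$ be the longest element of $W_\mu$. By \cite{Wi},
$R\otimes_{R^\mu}B\otimes_{R^\mu}R$ is the indecomposable Soergel bimodule of an element
$y\neq w_\mu$ which is longest in its $W_\mu$-double coset. It acts on $V$ by the Kazhdan--Lusztig
element $b_y\in\C W$, normalized by $b_s=1+s$. We show that $b_yV=0$. Then this exact functor kills
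the translate of $L$ to the regular block. That gives $\theta_BL=0$, since translating out of the
wall and back yields a multiple of the identity.

We have $b_y\in b_{w_\mu}\C Wb_{w_\mu}$. So $b_y$ can act non-trivially only on the unique
irreducible constituent $E\subset V$ with $E^{W_\mu}\neq0$. Let $\Delta$ be the product of the
positive roots of $W_\mu$. It spans a copy of the Macdonald representation $j_{W_\mu}^W(\sgn)$ under
$W$. This representation is irreducible, and its twist by $\sgn$ belongs to the two-sided cell
$\mathbf c$ of $w_\mu$; see \cite[Chapters 5 and 6]{GP} and \cite[Chapter 5]{Lu}. As
$\Delta(\nu)\neq0$, restriction to $W\nu$ shows that this twist is $E$.

Now $E$ has invariants under $W_\mu$ but none under $tW_\mu t$. So $E$ is not isomorphic to its twist
by $t$, that is, $E$ is a degenerate representation of the type D Weyl group. Such a representation
forms a family by itself, and families correspond to two-sided cells
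\cite[4.6 and Theorem 5.25]{Lu}. Hence the subquotient of $\C W$ spanned by the $b_w$ with
$w\in\mathbf c$ is $E\otimes E^*$, and all strictly higher cells kill $E$.

The $W_\mu$-bi-invariants of $E\otimes E^*$ are one-dimensional and contain $b_{w_\mu}$. They would
also contain the linearly independent element $b_y$ if $y$ were in $\mathbf c$. So $y\notin\mathbf c$.
As $b_y$ lies in the ideal generated by $b_{w_\mu}$, the element $y$ lies in a strictly higher cell,
and $b_yE=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{catO}]
By Proposition~\ref{braid} it suffices to consider braid-like webs $u,u'\colon\mu\to\ba$. If their
parities differ, then $\Gamma=u^*u'$ has no coloring with bottom $\nu$, so there are no morphisms
between them in $\W^\nu_\ba$. Suppose that the parities agree.

A linear combination $F$ of movies $u\to u'$ defines an element $\Psi(F)\in\W^\nu_\ba$ and a map
$\Phi(F)\colon\theta_uL\to\theta_{u'}L$. Both assignments respect composition. We show that they are
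surjective onto the respective morphism spaces and have the same kernel.

Bending turns $F$ into a combination of movies $\hat F\colon\id_\mu\to\Gamma$. It does so by composing
with a movie of digon creations, zips and births of marks, whose bimodule map is the unit of an
adjunction between $B(u)$ and $B(u^*)$. So bending is an isomorphism of morphism spaces for foams, for
bimodules and in $\cO$, and we may work with $\hat F$.

Let $d$ be the number of colorings of $\Gamma$ with bottom $\nu$; their top is also $\nu$. Then
$\theta_\Gamma L\cong L^{\oplus d}$. By Lemma~\ref{cell},
\[
B(\Gamma)\cong(R^\mu)^{\oplus d}\oplus B',\qquad\theta_{B'}L=0 .
\]
By Lemma~\ref{full}, the inclusions and projections of the copies of $R^\mu$ come from combinations of
movies $\iota_1,\dots,\iota_d$ and $\pi_1,\dots,\pi_d$. Polynomials of positive degree act nilpotently
on the simple module $L$, hence by zero. So the $\iota_r$ give a basis of $\Hom(L,\theta_\Gamma L)$, and
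the coordinates of $\hat F$ in this basis are the constant terms of the polynomials
$B(\pi_r\hat F)(1)$.

On the foam side, Lemma~\ref{star} shows that the $\omega_{\iota_r}$ and $\omega_{\pi_r}$ are dual bases
of $\K^d$ and its dual. Let $F'\colon\id_\mu\to\Gamma$ be any prefoam, braid-like or not. The coordinates
of $\omega_{F'}$ are the scalars $\omega_{\pi_rF'}(\nu)$. They lie in $\C[\bal]$, because
$\End_\F(\id_\mu)$ is spanned by dotted identities, by bending and the circle relation. So the
$\omega_{\iota_r}$ are a $\C[\bal]$-basis of the span of all $\omega_{F'}$. By Lemma~\ref{star} again, the
coordinates of $\hat F$ at $\bal=0$ are the constant terms of the $B(\pi_r\hat F)(1)$.

Thus $\Phi(F)$ and $\Psi(F)$ have the same coordinates. All coordinate vectors occur, by
Lemma~\ref{full}. Hence $u\mapsto\theta_uL$ extends to a fully faithful functor. Its values are
projective-injective, since $L$ is.

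It remains to see that every indecomposable projective-injective module is a summand of some $\theta_uL$.
By Irving's theorem \cite{Ir}, see also \cite{MS}, in a regular block these modules are indexed by one
one-sided Kazhdan--Lusztig cell. So each is a summand of a Bott--Samelson functor applied to the translate
of $L$. In a singular block, a projective-injective module is a summand of the module obtained by
translating it to the regular block and back. All functors used here are of the form $\theta_u$.
\end{proof}

\end{document}
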